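\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\acc}{{\rm acc}}
\newcommand{\Levy}{{\rm Levy}}
\newcommand{\Proof}{\noindent{\sc Proof}\hskip0.2in}
\newcommand{\qed}{\hfill\vrule width 6pt height 6pt depth 0pt}
\newcommand{\stage}[1]{\medskip\noindent{\bf #1}\ }

\title{A polarized partition relation at singular cardinals\\
is independent of GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $L$, a singular cardinal $\mu$ satisfies
$\binom{\mu^+}{\mu}\rightarrow\binom{\mu}{\mu}^{1,1}_2$ exactly when $\cf(\mu)$
is countable or weakly compact. So the hypothesis $2^\mu>\mu^+$ cannot be
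omitted from Shelah's polarized partition theorem. Relative to $\aleph_1$
measurable cardinals, the relation at $\aleph_{\omega_1}$ is independent of
GCH. This settles a problem of Erd\H os, Hajnal and Rado.
\end{abstract}

\section{Introduction}

We ask what remains of Shelah's polarized partition theorem \cite{Sh} when its
assumption on cardinal arithmetic is removed. The notation is as follows.

\begin{definition}
The symbol $\binom{\alpha_1}{\beta_1}\rightarrow
\binom{\alpha_2}{\beta_2}^{1,1}_\theta$ says that each
$d:\alpha_1\times\beta_1\rightarrow\theta$ is constant on some $A\times B$ with
$\otp(A)=\alpha_2$ and $\otp(B)=\beta_2$. The symbol
$\binom{\alpha_1}{\beta_1}\nrightarrow
\genfrac{[}{]}{0pt}{1}{\alpha_2}{\beta_2}^{1,1}_\theta$ says that some such $d$
takes all $\theta$ values on every such product.
\end{definition}

The problem, due to Erd\H os and Hajnal, is:
\begin{description}
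\item[(*)] must $\binom{\mu^+}{\mu}\rightarrow\binom{\mu}{\mu}^{1,1}_\theta$
hold whenever $\mu$ is a singular strong limit, $\cf(\mu)>\aleph_0$ and
$\theta<\cf(\mu)$?
\end{description}
Problem 11 of Erd\H os, Hajnal and Rado \cite{EHR} is the case
$\mu=\aleph_{\omega_1}$, $\theta=2$, under GCH. For countable cofinality they
proved the relation \cite[Theorem 42]{EHR}.

Shelah \cite{Sh} obtained the relation, with $\mu+1$ in the upper place, when
$2^\mu>\mu^+$. He also obtained it, with any $\tau<\mu^+$ in that place, when
$\mu$ is a limit of measurable cardinals. Garti and Villaveces \cite{GV} reached
every $\tau<\mu^+$ from $2^\mu>\mu^+$ alone. As Foreman observed (see
\cite{Sh}), one may afterwards collapse $2^\mu$ to $\mu^+$. By Silver's theorem
GCH still fails below $\mu$ in the resulting model. So these results leave open
both whether (*) is a theorem of ZFC and whether the relation at
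$\aleph_{\omega_1}$ is consistent with GCH.

We answer both questions. By Theorem \ref{main}, if $0^\#$ does not exist then
the relation fails for $\theta=\aleph_0$ at every singular $\mu$ of cofinality
$\aleph_1$, and under CH it fails for $\theta=2$. In $L$ it fails for $\theta=2$
whenever $\cf(\mu)$ is uncountable and not weakly compact. Theorem \ref{wc}
shows that the exception is necessary: for weakly compact cofinality and finite
$\theta$, the hypothesis $2^\mu>\mu^+$ can be dropped in ZFC. Theorem \ref{gch}
gives the conclusion of \cite{GV} at $\aleph_{\omega_1}$ together with full GCH.
It collapses measurable cardinals, an approach which \cite{Sh} suggests and
reports as unsuccessful.

Several ideas are borrowed. A forerunner of the negative result, for regular
cardinals, is Prikry's consistency proof of
$\binom{\aleph_2}{\aleph_1}\nrightarrow\binom{\aleph_0}{\aleph_1}^{1,1}_2$
\cite{P}. We use a version of Todor\v cevi\'c's walks \cite{T}. Their behaviour
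under condensation is of the kind found in the squared scales of \cite{DJS,ShSt};
we prove what we need directly. The sequence $\langle\rho_k\rangle$ in Stage C
resembles a play of the filter games of \cite{HS}. In the positive results, the
treatment of rows which agree on an initial segment comes from \cite{Sh}, and
the filters in Theorem \ref{gch} are those of Galvin, Jech and Magidor
\cite{GJM} and of Laver.

Two questions are not answered here.
\begin{question}
\begin{enumerate}
\item Does (*) hold in ZFC if $\cf(\mu)$ is weakly compact and $\theta$ is
infinite?
\item What is the exact consistency strength of the relation at
$\aleph_{\omega_1}$ together with GCH? It lies between $0^\#$ and $\aleph_1$
measurable cardinals.
\end{enumerate}
\end{question}

Our main tool is Silver's machine; see \cite[Chapter IX]{D}.

\begin{theorem}[Silver]\label{machine}
There are countably many finitary partial functions on the ordinals, uniformly
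definable in $L$, with the following properties. Let $M_\delta$ be the structure
on $\delta$ obtained by restricting their graphs to $\delta$, and let
$H_\delta(X)$ be the closure of $X\cap\delta$ in $M_\delta$.
\begin{description}
\item[(a)] (Condensation) If $Y=H_\delta(X)$, the increasing enumeration of $Y$
is an isomorphism from $M_{\otp(Y)}$ onto $M_\delta\restriction Y$.
\item[(b)] (Finiteness) For each $\delta$ there is a finite $F\subseteq\delta$
such that $H_{\delta+1}(X)\subseteq H_\delta(X\cup F)\cup\{\delta\}$ for all $X$.
\item[(c)] (Collapsing) If $\omega\leq\nu\leq\eta<(\nu^+)^L$, then
$\eta\subseteq H_\delta(\nu\cup p)$ for some $\delta$ and some finite $p$.
\end{description}
\end{theorem}
[Clause (c) follows from the Skolem property of the machine, applied to a level
of $L$ containing a map from $\nu$ onto $\eta$.]

We also quote three standard facts.

\begin{theorem}\label{facts}
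\begin{enumerate}
\item (Jensen \cite{DJ}) If $0^\#$ does not exist and $\mu$ is a singular
cardinal, then $(\mu^+)^L=\mu^+$.
\item (Kunen \cite{K}; see \cite[Chapter 10]{Sc}) Suppose that
$L_\rho\models{\rm ZFC}^-$ has largest cardinal $\zeta$, and that $U$ is a
nonprincipal $L_\rho$-normal ultrafilter on ${\cal P}(\zeta)\cap L_\rho$. Suppose
that $U\cap x\in L_\rho$ for all $x\in L_\rho$, and that any countably many
members of $U$ have a common point. Then $0^\#$ exists.
\item (Jensen \cite{J}; see \cite[Chapter VI]{EM}) In $L$, if $\kappa$ is regular,
uncountable and not weakly compact, then $\diamondsuit(E)$ holds for some
non-reflecting stationary $E\subseteq\{i<\kappa:\cf(i)=\omega\}$.
\end{enumerate}
\end{theorem}

\section{Main result}

\begin{theorem}\label{main}
Assume that $0^\#$ does not exist, $\mu$ is singular and
$\kappa=\cf(\mu)>\aleph_0$.
\begin{enumerate}
\item If $\kappa=\sigma^+$, then
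$\binom{\mu^+}{\mu}\nrightarrow\binom{\mu}{\mu}^{1,1}_\sigma$.
\item Suppose that $\kappa=\aleph_1=2^{\aleph_0}$, or that $\diamondsuit(E)$
holds for some non-reflecting stationary
$E\subseteq\{i<\kappa:\cf(i)=\omega\}$. Then
\[\binom{\mu^+}{\mu}\nrightarrow
\genfrac{[}{]}{0pt}{}{\mu}{\mu}^{1,1}_\kappa,
\qquad\mbox{and in particular}\qquad
\binom{\mu^+}{\mu}\nrightarrow\binom{\mu}{\mu}^{1,1}_2.\]
\item There are functions $h:\mu^+\times\mu\rightarrow\kappa$ and
$s:\mu^+\times\mu\rightarrow[\kappa]^{<\aleph_0}$, with
$s(\alpha,\xi)\subseteq h(\alpha,\xi)+1$, which have the following property. For
every $A\in[\mu^+]^\mu$ there are an increasing sequence
$\langle\alpha_i:i<\kappa\rangle$ in $A$ and finite sets $t_i\subseteq\kappa$,
$t_i\not\subseteq i$, such that:
\begin{description}
\item[$\boxtimes$] if $\langle i(m,n):m,n<\omega\rangle$ is a lexicographically
increasing sequence in $\kappa$ and $j^*<\kappa$, then for all but fewer than
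$\mu$ ordinals $\xi<\mu$ there are $m<\omega$, $j\in[j^*,\kappa)$ and a finite
$u\subseteq\kappa$ such that, for all large $n$,
\[h(\alpha_{i(m,n)},\xi)=j\quad\mbox{and}\quad
s(\alpha_{i(m,n)},\xi)\mathbin{\triangle}t_{i(m,n)}\subseteq u.\]
\end{description}
\end{enumerate}
\end{theorem}

\Proof We deduce 1) and 2) from 3), and then prove 3).

\medskip\noindent 1) Fix injections $e_j:[j+1]^{<\aleph_0}\rightarrow\sigma$ and
put $d(\alpha,\xi)=e_{h(\alpha,\xi)}(s(\alpha,\xi))$. Given $A$, choose the
$i(m,n)$ so that $\max t_{i(m,n)}$ is strictly increasing. By $\boxtimes$, for
all but fewer than $\mu$ ordinals $\xi$, the function $d(\cdot,\xi)$ takes
infinitely many values on $A$.

\medskip\noindent 2) A {\em block} is a nonempty finite subset of $\kappa$. A
sequence of blocks is {\em increasing} if each block lies entirely below the
later ones. A {\em ladder} is an increasing sequence
$\langle v_n:n<\omega\rangle$ of blocks together with a colour $c<\kappa$. There
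is an increasing sequence $\langle{\cal S}_j:j<\kappa\rangle$ of sets of ladders
such that:
\begin{description}
\item[(A)] for each $c<\kappa$, every increasing $\kappa$-sequence of blocks has
an $\omega$-subsequence which, with the colour $c$, belongs to some ${\cal S}_j$;
\item[(B)] for each $j$ we can select infinitely many blocks from each ladder in
${\cal S}_j$, so that blocks selected from distinct ladders are disjoint.
\end{description}
If $\kappa=\aleph_1=2^{\aleph_0}$, list all ladders in type $\omega_1$ and let
${\cal S}_j$ consist of the first $j$. Then (B) follows by a recursion of length
$\omega$.

In the other case let the diamond sequence guess a colour and an increasing
sequence of blocks. When the guess at $i\in E$ is cofinal in $i$, attach to $i$ a
cofinal $\omega$-subsequence with the guessed colour. Let ${\cal S}_j$ consist of
the ladders attached to points of $E\cap j$. This gives (A). For (B), show by
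induction on $j$ that for all $k<j$ the ladders attached to $E\cap(k,j]$ have
pairwise disjoint tails above $k$. At a limit $j$, split $(k,j)$ by a closed
cofinal set missing $E$ and treat the intervals separately. If $j$ itself has a
ladder, it meets each earlier one in a finite set, so shorten the earlier tails
once more.

Fix $j$ and a selection as in (B). If the $n$-th block of a ladder of colour $c$
is selected, give its elements weight $n$ and colour $c$. Give all other ordinals
below $\kappa$ weight $0$ and colour $0$. For a block $x$, let $r_j(x)$ be the
colour of the largest among its elements of maximal weight, and let
$r_j(\emptyset)=0$. Define
\[d(\alpha,\xi)=r_{h(\alpha,\xi)}(s(\alpha,\xi)).\]

Let $A\in[\mu^+]^\mu$ and $c<\kappa$. By the $\Delta$-system lemma there is an
unbounded $I\subseteq\kappa$ such that $t_i=t\cup v_i$ for $i\in I$, with $t$
fixed and $\langle v_i:i\in I\rangle$ an increasing sequence of blocks. Apply (A)
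to $\omega$ successive tails of this sequence. We get lexicographically
increasing $i(m,n)\in I$ and $j^*<\kappa$ such that each
$\langle v_{i(m,n)}:n<\omega\rangle$, with the colour $c$, is in
${\cal S}_{j^*}$.

Let $\xi,m,j,u$ be as in $\boxtimes$. Take a large $n$ such that $v=v_{i(m,n)}$
was selected from this ladder for $j$, $v\cap u=\emptyset$, and $n$ exceeds all
weights in $t\cup u$. Then
$v\subseteq s(\alpha_{i(m,n)},\xi)\subseteq v\cup t\cup u$, so
$d(\alpha_{i(m,n)},\xi)=c$. Hence all but fewer than $\mu$ of the functions
$d(\cdot,\xi)$ take the value $c$ on $A$.

\medskip\noindent 3) By \ref{facts}(1), $(\mu^+)^L=\mu^+$. The words ``for large
$\nu$'' will mean ``for all ordinals $\nu$ in a final segment of $\mu$''. Since
$\cf(\mu)>\aleph_0$, countably many statements of this form hold simultaneously
for large $\nu$.

\stage{Stage A: Walks.}
Well order the finite sets of ordinals by: $p<^*q$ iff
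$\max(p\mathbin{\triangle}q)\in q$. For an infinite ordinal $\nu$ let
\[\Sigma_\nu=\{\delta\geq\nu:\delta=H_\delta(\nu\cup p)
\mbox{ for some finite }p\subseteq\delta\},\]
and let $p^\nu_\delta$ be the $<^*$-least such $p$. By \ref{machine}(a),(c),
$\Sigma_\nu$ is an unbounded subset of $(\nu^+)^L$. By \ref{machine}(b), if
$\delta\geq\nu$ and $\delta+1\in\Sigma_\nu$ then $\delta\in\Sigma_\nu$.
\begin{description}
\item[$(*)_1$] Let $\omega\leq\nu\leq\lambda$, $\delta\in\Sigma_\lambda$ and
$\nu\leq\gamma\leq\delta$. Let $\pi:\varepsilon\rightarrow Y$ be the increasing
enumeration of $Y=H_\gamma(\nu\cup p^\lambda_\delta)$. Then
$\varepsilon\in\Sigma_\nu$, and for $\zeta\leq\nu\leq\gamma'\leq\gamma$,
\[\pi\big[H_{\otp(Y\cap\gamma')}(\zeta\cup p^\nu_\varepsilon)\big]
=H_{\gamma'}(\zeta\cup p^\lambda_\delta).\]
\end{description}
Write $p=p^\lambda_\delta$. The map $\pi$ is the identity on $\nu$. By
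condensation $\bar p=\pi^{-1}[p\cap\gamma]$ witnesses
$\varepsilon\in\Sigma_\nu$. If some $q<^*\bar p$ were also a witness, then
$p\cap\gamma\subseteq H_\gamma(\nu\cup\pi[q])$. So
$\pi[q]\cup(p\setminus\gamma)<^*p$ would witness $\delta\in\Sigma_\lambda$, which
is impossible. Thus $\bar p=p^\nu_\varepsilon$, and condensation gives the
formula.

For the rest of this stage we work in one $\Sigma_\nu$ and write $p_\delta$ for
$p^\nu_\delta$. For $\delta\in\Sigma_\nu$ and $\nu\leq\gamma\leq\delta$ put
\[\delta|\gamma=\otp(H_\gamma(\nu\cup p_\delta))\in\Sigma_\nu.\]
This is nondecreasing in $\gamma$, and $\delta|\gamma\leq\gamma$,
$\delta|\nu=\nu$, $\delta|\delta=\delta$.
\begin{description}
\item[$(*)_2$] If $a<\delta$ are in $\Sigma_\nu$, there is a unique
$\gamma\in[\nu,\delta)$ with $\delta|\gamma\leq a<\delta|(\gamma+1)$.
\end{description}
Otherwise the least $\gamma$ with $a<\delta|\gamma$ is a limit ordinal above
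$\nu$. Let $\pi$ enumerate $H_\gamma(\nu\cup p_\delta)$. The finite set
$\pi[p_a\cup\{a\}]$ lies in $H_{\gamma'}(\nu\cup p_\delta)$ for some
$\gamma'\in[\nu,\gamma)$. So does $\pi[a]=H_{\pi(a)}(\nu\cup\pi[p_a])$. Hence
$\delta|\gamma'>a$, a contradiction.

We call this $\gamma$ the {\em step} from $\delta$ towards $a$. It belongs to
$H_{\gamma+1}(\nu\cup p_\delta)$, since otherwise that set would equal
$H_\gamma(\nu\cup p_\delta)$. Therefore $\delta|(\gamma+1)=\delta'+1$, where
$a\leq\delta'<\delta$ and $\delta'\in\Sigma_\nu$. We say that the step {\em leads
to} $\delta'$. Its {\em label} is the least $\ell\leq\nu$ with
$\gamma\in H_{\gamma+1}(\ell\cup p_\delta)$. If $\nu$ is a limit ordinal then
$\ell<\nu$. Define finite sets of labels by
\[T_\nu(a,a)=\emptyset,\qquad T_\nu(a,\delta)=\{\ell\}\cup T_\nu(a,\delta').\]
\begin{description}
\item[$(*)_3$] If $\delta\in\Sigma_\nu$ and $\omega\leq\zeta\leq\nu$, then at
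most $|\zeta|$ points $a\in\Sigma_\nu\cap\delta$ satisfy
$T_\nu(a,\delta)\subseteq\zeta$.
\end{description}
Indeed, a step from any point $b$ with label below $\zeta$ belongs to
$H_b(\zeta\cup p_b)$, a set of size $|\zeta|$. And $a$ is determined by the
finite sequence of steps which reach it.

Say that $\langle a_n:n<\omega\rangle$ {\em converges to} $\delta$ in
$\Sigma_\nu$ if it is a strictly increasing sequence in $\Sigma_\nu$ and $\delta$
is the least member of $\Sigma_\nu$ above all its terms.
\begin{description}
\item[$(*)_4$] If $\langle a_n\rangle$ converges to $\delta$ in $\Sigma_\nu$ and
$\delta\leq b\in\Sigma_\nu$, there is a finite $u$ such that
$T_\nu(a_n,b)=u\cup T_\nu(a_n,\delta)$ for all large $n$.
\end{description}
Use induction on $b$, the case $b=\delta$ being trivial. Let $\gamma$ be the step
from $b$ towards $\delta$, leading to $b'\geq\delta$. Suppose first that
$b|\gamma=\delta$. By $(*)_1$, the steps towards $a_n$ from $b$ and from $\delta$
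have the same label and lead to the same point, so $u=\emptyset$ works. Otherwise
$b|\gamma<\delta$, so $b|\gamma\leq a_n$ for large $n$. Then $\gamma$ is also the
step from $b$ towards $a_n$, and we apply the induction hypothesis to $b'$.

\stage{Stage B: Passing from $\mu$ to smaller ordinals.}
For $\delta\in\Sigma_\mu$ write $p_\delta=p^\mu_\delta$. For $\omega\leq\nu<\mu$
let
\[Y_{\delta,\nu}=H_\delta(\nu\cup p_\delta),\qquad
\delta^\nu=\otp(Y_{\delta,\nu})\in\Sigma_\nu.\]
Two applications of $(*)_1$ show that for $\mu\leq\gamma\leq\delta$,
\begin{equation}\label{commute}
(\delta|\gamma)^\nu=\otp(H_\gamma(\nu\cup p_\delta))=\delta^\nu|\bar\gamma,
\qquad\mbox{where }\bar\gamma=\otp(Y_{\delta,\nu}\cap\gamma).
\end{equation}
Here $\delta|\gamma$ is computed in $\Sigma_\mu$ and $\delta^\nu|\bar\gamma$ in
$\Sigma_\nu$.
\begin{description}
\item[$(*)_5$] If $a<\delta$ are in $\Sigma_\mu$, then for large $\nu$ we have
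$a^\nu<\delta^\nu$ and $T_\nu(a^\nu,\delta^\nu)=T_\mu(a,\delta)$.
\end{description}
For large $\nu$ we have $p_a\cup\{a\}\subseteq Y_{\delta,\nu}$. Then
$Y_{a,\nu}\cup\{a\}\subseteq Y_{\delta,\nu}$, so $a^\nu<\delta^\nu$.

Next, suppose that $b,b+1\in\Sigma_\mu$, and let $F$ be as in \ref{machine}(b)
for $b$. For large $\nu$ we have $F\cup(p_{b+1}\cap b)\subseteq Y_{b,\nu}$. Hence
$Y_{b+1,\nu}=Y_{b,\nu}\cup\{b\}$, and so $(b+1)^\nu=b^\nu+1$, for large $\nu$.

Now let $\gamma$ be the step from $\delta$ towards $a$, with label $\ell$,
leading to $\delta'$. For large $\nu$ we have $\ell\leq\nu$, so
$\gamma\in Y_{\delta,\nu}$. By (\ref{commute}) and the two facts just proved, for
large $\nu$,
\[\delta^\nu|\bar\gamma=(\delta|\gamma)^\nu\leq a^\nu<(\delta'+1)^\nu
=\delta^\nu|(\bar\gamma+1).\]
So $\bar\gamma$ is the step from $\delta^\nu$ towards $a^\nu$. It leads to
$(\delta')^\nu$, and by $(*)_1$ its label is $\ell$. Induction on $\delta$
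completes the proof of $(*)_5$.
\begin{description}
\item[$(*)_6$] If $\langle a_n\rangle$ converges to $\delta$ in $\Sigma_\mu$,
then for large $\nu$ the sequence $\langle a_n^\nu\rangle$ converges to
$\delta^\nu$ in $\Sigma_\nu$.
\end{description}
The ordinal $\delta$ is a limit, since otherwise its predecessor would be a
member of $\Sigma_\mu$ above all $a_n$. By $(*)_2$ choose $\gamma_n<\delta$ with
$\delta|\gamma_n>a_n$. For each $\gamma\in[\mu,\delta)$ we have
$\delta|\gamma<\delta$, so $\delta|\gamma\leq a_m$ for some $m$. It follows that
the $\gamma_n$ are cofinal in $\delta$, and that $\delta|\gamma_n\leq a_{m(n)}$
for suitable $m(n)$.

For large $\nu$, the $a^\nu_n$ increase, lie below $\delta^\nu$, and satisfy
$(\delta|\gamma_n)^\nu\leq a^\nu_{m(n)}$ for all $n$. Let
$b\in\Sigma_\nu\cap\delta^\nu$, and let $\gamma$ be the step from $\delta^\nu$
towards $b$. For some $n$ we have $\gamma+1\leq\otp(Y_{\delta,\nu}\cap\gamma_n)$.
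Then (\ref{commute}) gives $b<(\delta|\gamma_n)^\nu\leq a^\nu_{m(n)}$, as
required.

\stage{Stage C: Where to start a walk.}
By recursion on $\alpha<\mu^+$ we define $a_\alpha,x_\alpha,N_\alpha(\zeta)$ and
$\chi_\alpha$. Choose $a_\alpha\in\Sigma_\mu$ above all $\chi_\beta$,
$\beta<\alpha$, and let
$x_\alpha=\langle M_{a_\alpha},p_{a_\alpha}\rangle\in L_{\mu^+}$. For
$\zeta\leq\mu$ let $N_\alpha(\zeta)\prec L_{\mu^+}$ consist of the elements
definable in $L_{\mu^+}$ from parameters in $\zeta\cup\{x_\alpha\}$. Since $\mu$
is the largest cardinal of $L_{\mu^+}$, the model $N_\alpha(\mu)$ is transitive.
So it is $L_{\chi_\alpha}$ for some $\chi_\alpha\in(a_\alpha,\mu^+)$.

For $\omega\leq\zeta<\mu$ let
$\pi_{\alpha,\zeta}:L_{\eta(\alpha,\zeta)}\rightarrow N_\alpha(\zeta)$ be the
inverse of the transitive collapse. This map belongs to $L$. As
$Y_{a_\alpha,\zeta}\cup\{a_\alpha\}\subseteq N_\alpha(\zeta)$, we have
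\begin{equation}\label{height}
a_\alpha^\zeta<\eta(\alpha,\zeta).
\end{equation}
Call $\zeta$ {\em critical for} $\alpha$ if $\zeta\notin N_\alpha(\zeta)$. Then
$\zeta$ is the critical point of $\pi_{\alpha,\zeta}$, and we let
\[U_{\alpha,\zeta}=\{X\in{\cal P}(\zeta)\cap L_{\eta(\alpha,\zeta)}:
\zeta\in\pi_{\alpha,\zeta}(X)\}\in L.\]
Write $\alpha\lhd_\zeta\beta$ if $L_{\chi_\alpha},x_\alpha\in N_\beta(\zeta)$.
If $\alpha<\beta$, this holds for large $\zeta$. It implies
$N_\alpha(\zeta)\subseteq N_\beta(\zeta)$.
\begin{description}
\item[$(*)_7$] If $\alpha\lhd_\zeta\beta$, then $L_{\eta(\beta,\zeta)}$ contains
a map from $\zeta$ onto $L_{\eta(\alpha,\zeta)}$. If also $\zeta$ is critical for
$\beta$, then it is critical for $\alpha$ and
$U_{\alpha,\zeta}=U_{\beta,\zeta}\cap L_{\eta(\alpha,\zeta)}$.
\end{description}
Let $\pi=\pi_{\beta,\zeta}$. Inside $L_{\eta(\beta,\zeta)}$ form the Skolem hull
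of $\zeta\cup\{\pi^{-1}(x_\alpha)\}$ in $\pi^{-1}(L_{\chi_\alpha})$. Since
$L_{\chi_\alpha}\prec L_{\mu^+}$, the map $\pi$ sends this hull isomorphically
onto $N_\alpha(\zeta)$. So its collapse is $L_{\eta(\alpha,\zeta)}$, and the
first assertion follows.

For the second, let $X\in{\cal P}(\zeta)\cap L_{\eta(\alpha,\zeta)}$ and
$X'=\pi_{\alpha,\zeta}(X)\in N_\beta(\zeta)$. Then
$\pi^{-1}(X')\cap\zeta=X'\cap\zeta=X$, so $\pi(X)=X'\cap\pi(\zeta)$. As
$\pi(\zeta)>\zeta$, we have $\zeta\in\pi(X)$ iff $\zeta\in X'$. This proves
$(*)_7$.

Suppose that $\zeta$ is critical for $\alpha$, and let $\lambda=(\zeta^+)^L$. We
define $\rho_0<\rho_1<\dots<\lambda$. Let $\rho_0$ be the least $\rho>\zeta$ with
$L_\rho\prec L_\lambda$. If $\rho_k<\eta(\alpha,\zeta)$, let $\rho_{k+1}$ be the
least $\rho>\rho_k$ such that
\[L_\rho\prec L_\lambda\quad\mbox{and}\quad
U_{\alpha,\zeta}\cap L_{\rho_k}\in L_\rho.\]
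If $\rho_k\geq\eta(\alpha,\zeta)$, stop and put
$S(\alpha,\zeta)=\min(\Sigma_\zeta\setminus\rho_k)$. By (\ref{height}),
$S(\alpha,\zeta)>a_\alpha^\zeta$ whenever $S(\alpha,\zeta)$ is defined.
\begin{description}
\item[$(*)_8$] If $\alpha\lhd_\zeta\beta$ and $\zeta$ is critical for $\beta$,
then the sequence for $(\alpha,\zeta)$ stops.
\end{description}
Suppose not. Let $\rho=\sup_k\rho_k\leq\eta(\alpha,\zeta)$ and
$U=U_{\alpha,\zeta}\cap L_\rho$. Being a critical point, $\zeta$ is regular and
uncountable in $L_{\eta(\alpha,\zeta)}$. So it is regular and uncountable in
$L_{\rho_0}$, hence in $L_\lambda$ and in $L$. Thus $L_\rho\prec L_\lambda$ is a
model of ${\rm ZFC}^-$ with largest cardinal $\zeta$. The set $U$ is a
nonprincipal $L_\rho$-normal ultrafilter, and by construction $U\cap x\in L_\rho$
for every $x\in L_\rho$.

Let $\langle X_n:n<\omega\rangle\in L$ be a sequence of members of $U$. By
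$(*)_7$ take a surjection $f:\zeta\rightarrow L_{\eta(\alpha,\zeta)}$ in
$L_{\eta(\beta,\zeta)}$, and choose in $L$ ordinals $\xi_n$ with $f(\xi_n)=X_n$.
The sequence $\langle\xi_n\rangle$ is bounded in $\zeta$, so it belongs to
$L_\zeta$. Therefore $\langle X_n\rangle\in L_{\eta(\beta,\zeta)}$. Each $X_n$ is
in $U_{\beta,\zeta}$, so $\zeta\in\pi_{\beta,\zeta}(\bigcap_nX_n)$ and
$\bigcap_nX_n\neq\emptyset$. By \ref{facts}(2) applied in $L$, the model $L$
satisfies ``$0^\#$ exists''. This is absurd, and $(*)_8$ is proved.

\stage{Stage D: The functions $h$ and $s$.}
Fix an increasing sequence $\langle\mu_i:i<\kappa\rangle$ of infinite cardinals
with limit $\mu$. For $\xi<\mu$ let $\iota(\xi)=\min\{i:\xi<\mu_i\}$. For
$\alpha<\mu^+$ and $\xi<\mu$ let
\[g(\alpha,\xi)=\min\{\zeta:\xi\in N_\alpha(\zeta+1)\}\leq\xi.\]
If $\zeta=g(\alpha,\xi)$ is infinite, it is critical for $\alpha$. Otherwise we
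would have $\xi\in N_\alpha(\zeta)$, hence $\xi\in N_\alpha(\zeta'+1)$ for some
$\zeta'<\zeta$. If this $\zeta$ is infinite and $S(\alpha,\zeta)$ is defined, put
\[h(\alpha,\xi)=\iota(\zeta),\qquad
s(\alpha,\xi)=\iota\big[T_\zeta(a_\alpha^\zeta,S(\alpha,\zeta))\big].\]
In all other cases put $h(\alpha,\xi)=0$ and $s(\alpha,\xi)=\emptyset$. Labels in
$\Sigma_\zeta$ are at most $\zeta$, so $s(\alpha,\xi)\subseteq h(\alpha,\xi)+1$.

Let $A\in[\mu^+]^\mu$. We may assume that $\otp(A)=\mu$. Take
$\delta^*\in\Sigma_\mu$ above all $a_\alpha$, $\alpha\in A$. By $(*)_3$ we can
choose an increasing sequence $\langle\alpha_i:i<\kappa\rangle$ in $A$ with
$T_\mu(a_{\alpha_i},\delta^*)\not\subseteq\mu_i$. Let
$t_i=\iota[T_\mu(a_{\alpha_i},\delta^*)]$. Then $t_i\not\subseteq i$.

To prove $\boxtimes$, let the $i(m,n)$ and $j^*$ be given. Write
$\alpha_{m,n}=\alpha_{i(m,n)}$ and $a_{m,n}=a_{\alpha_{m,n}}$, and let $W$ be the
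set of all $\alpha_{m,n}$. Let $\langle a_{m,n}:n<\omega\rangle$ converge to
$\delta_m\leq\delta^*$ in $\Sigma_\mu$. By $(*)_5$ and $(*)_6$ there is a
cardinal $\nu_0\in[\mu_{j^*},\mu)$ such that for all $\zeta\in[\nu_0,\mu)$:
\begin{description}
\item[(i)] $\alpha\lhd_\zeta\beta$ whenever $\alpha<\beta$ are in $W$;
\item[(ii)] $\langle a_{m,n}^\zeta:n<\omega\rangle$ converges to
$\delta_m^\zeta$ in $\Sigma_\zeta$, for each $m$;
\item[(iii)] $T_\zeta(a_{m,n}^\zeta,\delta_m^\zeta)=T_\mu(a_{m,n},\delta_m)$, for
all $m,n$.
\end{description}
The set $\bigcup_{\alpha\in W}N_\alpha(\nu_0)$ has size $\nu_0<\mu$. Let
$\xi<\mu$ lie outside it. Then $g(\alpha,\xi)\geq\nu_0$ for $\alpha\in W$. By
(i), $g(\alpha,\xi)$ is nonincreasing along $W$. So there are $m$ and
$\zeta\geq\nu_0$ such that $g(\alpha_{m',n},\xi)=\zeta$ for all $m'\geq m$ and
all $n$. In particular $\zeta$ is critical for all these $\alpha_{m',n}$.

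Let $\beta=\alpha_{m+1,0}$. Since $\beta\lhd_\zeta\alpha_{m+1,1}$, the sequence
$\langle\rho_k\rangle$ for $(\beta,\zeta)$ is finite by $(*)_8$. By $(*)_7$, the
sequence for $(\alpha_{m,n},\zeta)$ is an initial segment of it, whose length is
nondecreasing in $n$. Hence $S(\alpha_{m,n},\zeta)$ has a constant value $S$ for
large $n$. This $S\in\Sigma_\zeta$ lies above all $a_{m,n}^\zeta$, so
$S\geq\delta_m^\zeta$ by (ii).

Apply $(*)_4$ in $\Sigma_\zeta$, together with (iii), and then apply $(*)_4$ in
$\Sigma_\mu$. We obtain finite sets $u_0,u_1\subseteq\mu$ such that for large $n$
\[T_\zeta(a_{m,n}^\zeta,S)=u_0\cup T_\mu(a_{m,n},\delta_m),\qquad
T_\mu(a_{m,n},\delta^*)=u_1\cup T_\mu(a_{m,n},\delta_m).\]
So $m$, $j=\iota(\zeta)\geq j^*$ and $u=\iota[u_0\cup u_1]$ are as required in
$\boxtimes$. \qed$_{\ref{main}}$

\begin{theorem}\label{wc}
Suppose that $\mu$ is a singular strong limit and that $\kappa=\cf(\mu)$ is
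$\aleph_0$ or weakly compact. Then
$\binom{\mu^+}{\mu}\rightarrow\binom{\mu}{\mu}^{1,1}_\theta$ for every finite
$\theta$.
\end{theorem}

\Proof Let $d:\mu^+\times\mu\rightarrow\theta$. Choose an increasing sequence
$\langle\mu_j:j<\kappa\rangle$ of cardinals with limit $\mu$, such that
$\mu_0\geq2^\kappa$ and $\lambda_j=(2^{\mu_j})^+<\mu_{j+1}$. Let $[\alpha]_j$ be
the set of $\beta<\mu^+$ such that $d(\beta,\cdot)$ and $d(\alpha,\cdot)$ agree
on $\mu_j$. There are at most $\mu$ such classes. So for all but $\mu$ many
$\alpha$, every $[\alpha]_j$ has size $\mu^+$. Hence there is $R\in[\mu^+]^\mu$
with $|R\cap[\alpha]_j|=\mu$ for all $\alpha\in R$ and $j<\kappa$.

Write $R$ as an increasing union of sets $R_j$ with $|R_j|\leq\mu_j$. Choose
$B_j\in[\lambda_j]^{\lambda_j}$ on which $d(\alpha,\cdot)$ is constant for every
$\alpha\in R_j$, and call the constant $g_\alpha(j)$. Put $g_\alpha(j)=0$ for
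$\alpha\in R\setminus R_j$.

Since $2^\kappa\leq\mu_0$, for $\alpha\in R$ and $j<\kappa$ we can choose
$X(\alpha,j)\subseteq R\cap[\alpha]_j$ of size $\mu_j$, contained in a single
$R_k$, on which $\beta\mapsto g_\beta$ is constant. Pick
$x(\alpha,j)\in X(\alpha,j)$. Let $R'\subseteq R$ be a nonempty set of size at
most $\kappa$ which is closed under all the maps $x(\cdot,j)$.

There is an unbounded $J\subseteq\kappa$ on which every $g_\alpha$,
$\alpha\in R'$, is eventually constant, say with value $c(\alpha)$. [List these
functions in type $\kappa$. The initial segments of patterns of values which
occur at unboundedly many $j$ form a $\kappa$-tree. Take a cofinal branch, and
let the $i$-th member of $J$ realize its first $i$ entries.] For $\alpha\in R'$
give $X(\alpha,j)$ the colour $c(x(\alpha,j))$, and let ${\cal X}$ be the family
of these sets.
\begin{description}
\item[$(*)$] For some $\alpha^*\in R'$ and every $j<\kappa$, some $X\in{\cal X}$
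of colour $c(\alpha^*)$ satisfies $X\subseteq[\alpha^*]_j$ and $|X|\geq\mu_j$.
\end{description}
If not, each $\alpha\in R'$ fails this demand at some $j(\alpha)$. Start with any
$\alpha_0\in R'$, and let $k_n=\max_{l\leq n}j(\alpha_l)$ and
$\alpha_{n+1}=x(\alpha_n,k_n)$. For $l\leq n$ we have
$X(\alpha_n,k_n)\subseteq[\alpha_l]_{j(\alpha_l)}$, so
$c(\alpha_{n+1})\neq c(\alpha_l)$. This is impossible as $\theta$ is finite.

Now choose $A_i$ and $j_i$ by recursion on $i<\kappa$. Take $k\geq i$ above all
earlier $j_{i'}$, and let $A_i$ be given by $(*)$ for $k$. Take
$j_i\in J\setminus k$ so large that every
$\alpha\in\{\alpha^*\}\cup\bigcup_{i'\leq i}A_{i'}$ satisfies $\alpha\in R_{j_i}$
and $g_\alpha(j_i)=c(\alpha^*)$. This makes fewer than $\kappa$ demands.

Then $d$ has the value $c(\alpha^*)$ on $A_{i'}\times B_{j_i}$ for $i'\leq i$.
The same holds for $i'>i$, because the members of $A_{i'}$ agree with $\alpha^*$
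on $\lambda_{j_i}$. So $d$ is constant on $\bigcup_iA_i\times\bigcup_iB_{j_i}$,
and both factors have size $\mu$. \qed$_{\ref{wc}}$

\medskip
Theorems \ref{main}(2), \ref{facts}(3) and \ref{wc} give:

\begin{corollary}\label{inL}
Assume $V=L$ and let $\mu$ be singular. Then
$\binom{\mu^+}{\mu}\rightarrow\binom{\mu}{\mu}^{1,1}_2$ if and only if $\cf(\mu)$
is $\aleph_0$ or weakly compact. In particular, GCH does not imply the relation
for $\mu=\aleph_{\omega_1}$.
\end{corollary}

GCH does not refute it either, unless the following hypothesis is inconsistent.

\begin{theorem}\label{gch}
Suppose that GCH holds and there are $\aleph_1$ measurable cardinals. Then some
forcing extension satisfies GCH and the following, where
$\mu=\aleph_{\omega_1}$.
\begin{enumerate}
\item $\binom{\mu^+}{\mu}\rightarrow\binom{\tau}{\mu}^{1,1}_{\aleph_0}$ for every
$\tau<\mu^+$.
\item If $\theta<\mu$, $\tau<\mu^+$ and $d:\mu^+\times\mu\rightarrow\theta$,
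there are $A\subseteq\mu^+$ of order type $\tau$ and $B\in[\mu]^\mu$ such that
$d(\cdot,\xi)$ is constant on $A$ for each $\xi\in B$.
\end{enumerate}
\end{theorem}

\Proof Part 1) follows from 2) by shrinking $B$, so we prove 2).

Let $\langle\lambda_j:j<\omega_1\rangle$ be an increasing sequence of measurable
cardinals with limit $\mu$. Let $\sigma_0=\aleph_1$, and
$\sigma_j=(\sup_{i<j}\lambda_i)^+$ for $j>0$. Let
$\langle P_j:j\leq\omega_1\rangle$ be the full support iteration whose $j$-th
step is $\Levy(\sigma_j,{<}\lambda_j)$. Then $P_j$ has a dense subset of size
less than $\lambda_j$, and the rest of the iteration is $\sigma_j$-closed in
$V^{P_j}$. By the usual factor arguments, GCH and all the $\sigma_j$ and
$\lambda_j$ are preserved, $\lambda_j$ becomes $\sigma_j^+$, and $\mu$ becomes
$\aleph_{\omega_1}$. Finally add a $\square_\mu$-sequence by initial segments.
This preserves GCH and adds no $\mu$-sequences.

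In the final model, for each $j$ there are a $\sigma_j$-closed partial order
$Q_j$ and filters $F_q$, $q\in Q_j$, on $\lambda_j$ such that:
\begin{description}
\item[(A)] $F_q$ is uniform and $\lambda_j$-complete, and $q'\leq q$ implies
$F_{q'}\supseteq F_q$;
\item[(B)] if $q\in Q_j$ and $f:\lambda_j\rightarrow\theta$ with
$\theta<\lambda_j$, then $f$ is constant on a member of $F_{q'}$ for some
$q'\leq q$.
\end{description}
Indeed, $\lambda_j$ is measurable in $V^{P_j}$. Let $e$ be an ultrapower
embedding witnessing this. It sends $\Levy(\sigma_j,{<}\lambda_j)$ to
$\Levy(\sigma_j,{<}\lambda_j)\times Q_j$, where $Q_j$ is the Levy collapse of the
interval $[\lambda_j,e(\lambda_j))$ to $\sigma_j$. In $V^{P_{j+1}}$ the order
$Q_j$ is still $\sigma_j$-closed, and it forces that $e$ lifts to $V^{P_{j+1}}$.
Let $F_q$ consist of the $X\subseteq\lambda_j$ in $V^{P_{j+1}}$ for which
$q\Vdash\lambda_j\in e(X)$. Then (A) holds, and (B) follows by deciding
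$e(f)(\lambda_j)$. The later forcing adds no $\lambda_j$-sequences, so it
preserves these properties.

Work in the final model, and let $d,\theta,\tau$ be given. After discarding an
initial segment of the indices we may assume that $\theta<\sigma_0$. Fix a
$\square_\mu$-sequence $\langle C_\beta\rangle$ with all order types below $\mu$.
We choose $q_\beta\in\prod_jQ_j$ and $g_\beta\in{}^{\omega_1}\theta$, for
$\beta<\mu^+$, such that:
\begin{description}
\item[(i)] $\{\xi<\lambda_j:d(\beta,\xi)=g_\beta(j)\}\in F_{q_\beta(j)}$ for all
$j$;
\item[(ii)] if $\alpha<\beta$ then $q_\beta(j)\leq q_\alpha(j)$ for all $j$ from
some $j(\alpha,\beta)<\omega_1$ on;
\item[(iii)] if $\alpha\in\acc(C_\beta)$ and $\otp(C_\beta)<\sigma_j$, then
$q_\beta(j)\leq q_\alpha(j)$.
\end{description}
By (B) it suffices to arrange (ii) and (iii) at each stage. This is immediate at
successors. If $\acc(C_\beta)$ is unbounded in $\beta$ and
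$\otp(C_\beta)<\sigma_j$, then
$\langle q_\alpha(j):\alpha\in\acc(C_\beta)\rangle$ is decreasing by coherence,
and we take a lower bound. At the remaining limits choose an increasing sequence
$\langle\beta_n:n<\omega\rangle$ cofinal in $\beta$, with
$\beta_0=\max\acc(C_\beta)$ if this set is nonempty. For each $j$ take a lower
bound of the longest decreasing initial segment of
$\langle q_{\beta_n}(j):n<\omega\rangle$.

As $\theta^{\aleph_1}<\mu$, there is $g$ such that $S=\{\alpha:g_\alpha=g\}$ has
size $\mu^+$. For $\alpha\in S$ and $k<\omega_1$, let $[\alpha]_k$ be the set of
$\beta\in S$ such that $d(\beta,\cdot)$ and $d(\alpha,\cdot)$ agree on
$\bigcup_{j<k}\lambda_j$. There are at most $\mu$ such classes, so for some
$\alpha^*\in S$ every $[\alpha^*]_k$ is unbounded in $\mu^+$. Choose an
increasing sequence $\langle\eta_\zeta:\zeta<\mu^+\rangle$ and ordinals
\[\alpha_{\zeta,k}\in[\alpha^*]_k\cap(\eta_\zeta,\eta_{\zeta+1})
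\qquad(\zeta<\mu^+,\ k<\omega_1).\]
Since $2^{\aleph_1}<\mu$, there are $X\subseteq\mu^+$ of order type $\tau$ and
$f:\omega_1\rightarrow\omega_1$ such that
$j(\alpha_{\zeta,k},\eta_{\zeta+1})=f(k)$ for all $\zeta\in X$ and all $k$. Take
$\delta<\mu^+$ above $\alpha^*$ and above all $\eta_{\zeta+1}$, $\zeta\in X$.

For $i<\omega_1$ define recursively
\[k_i=\sup\{j_{i'}+1:i'<i\},\qquad
j_i=\max\{k_i,f(k_i),j(\alpha^*,\delta)\}.\]
Fix an injection $o:X\rightarrow\mu$. For $\zeta\in X$ let $i(\zeta)$ be the
least $i$ with $o(\zeta)<\sigma_{j_i}$ and $j(\eta_{\zeta+1},\delta)\leq j_i$.
Put $\alpha_\zeta=\alpha_{\zeta,k_{i(\zeta)}}$ and
$A=\{\alpha_\zeta:\zeta\in X\}$. Then $\otp(A)=\tau$.

Fix $i$. At most $\sigma_{j_i}$ ordinals $\zeta\in X$ have $i(\zeta)\leq i$, and
each of them satisfies
\[q_\delta(j_i)\leq q_{\eta_{\zeta+1}}(j_i)\leq q_{\alpha_\zeta}(j_i).\]
Also $q_\delta(j_i)\leq q_{\alpha^*}(j_i)$. So by (i) and (A) the set
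\[B_i=\{\xi<\lambda_{j_i}:d(\alpha,\xi)=g(j_i)\mbox{ for all }
\alpha\in\{\alpha^*\}\cup\{\alpha_\zeta:i(\zeta)\leq i\}\}\]
belongs to $F_{q_\delta(j_i)}$, and has size $\lambda_{j_i}$. If $i(\zeta)>i$
then $k_{i(\zeta)}>j_i$, so $\alpha_\zeta$ agrees with $\alpha^*$ on
$\lambda_{j_i}$. Hence $d$ is constant on $A\times B_i$. The sets $A$ and
$B=\bigcup_iB_i$ are as required. \qed$_{\ref{gch}}$

\end{document}
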